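\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}

\title{The limits of hypergeometric reduction for the partition function of the 2D anisotropic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onsager's 1944 solution gives the free energy of the square lattice Ising model as an integral. For equal couplings this integral is now known to be a $_4F_3$ function. For unequal couplings, Viswanathan has expressed it through a Kampé de Fériet double series of order three. Here we write the anisotropic free energy as a logarithm plus a single Horn function $H_2$ of order two, and also in terms of a single Appell function $F_4$. We then prove that no reduction to the next simpler families is possible. For any fixed unequal positive couplings, the free energy as a function of temperature cannot be built by finitely many algebraic operations, compositions, inversions and differentiations from the functions $_pF_q$, Appell's $F_1$ and Lauricella's $F_D$, whatever their parameters. In particular, elliptic integrals and theta functions do not suffice. Finally, when the ratio of the couplings is irrational, the same holds even if all solutions of linear ordinary differential equations with polynomial coefficients are admitted.
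\end{abstract}

\section{Introduction}

The free energy of the zero-field Ising model on the square lattice has been known since the work of Onsager~\cite{onsager}. Let $J_1\ge J_2>0$ be the couplings, $\beta$ the inverse temperature and $K_j=\beta J_j$. We put
\[
s_j=\sinh 2K_j,\quad c_j=\cosh 2K_j,\quad C=c_1c_2,\quad k=s_1s_2,\quad m=s_1/s_2,
\]
and write $\langle\cdot\rangle$ for the average over angles in $[0,\pi]$. The partition function per site is given by
\begin{equation}\label{double}
\log Z=\log 2+\tfrac12\langle\log P\rangle,\qquad P=C-s_1\cos\theta_1-s_2\cos\theta_2 .
\end{equation}
Since $C^2-(s_1\pm s_2)^2=(1\mp k)^2$, the function $P$ is positive except at the critical temperature, where $k=1$. The average over $\theta_1$ is elementary and leaves
\begin{equation}\label{single}
\log Z=\tfrac12\log(2s_1)+\tfrac12\langle\gamma\rangle,\qquad \cosh\gamma=\frac{C-s_2\cos\theta}{s_1}.
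\end{equation}

Onsager evaluated the internal energy in elliptic integrals, but left the free energy as an integral. Hypergeometric formulas came much later, for the isotropic square lattice~\cite{hucht,v2015} and for the isotropic triangular and honeycomb lattices~\cite{v2024}. For the anisotropic square lattice, the closest earlier result is Viswanathan's Kampé de Fériet formula~\cite{v2021}. That paper regards both the functions of one variable and the Appell functions as insufficient for the problem, but it contains no impossibility proof.

Here we settle both points. One Appell function, $F_4$, does suffice, and so does one Horn function. Appell's $F_1$ and the functions $_pF_q$ do not suffice, in any finite combination, for any unequal couplings.

In nonzero field, Luo and Tian exclude closed forms by proving that the free energy satisfies no algebraic differential equation~\cite{luo}. That route is unavailable in zero field, where the free energy satisfies a linear one. Nor can we use a simple factor of the differential Galois group, as Fresán and Jossen did for their non-hypergeometric $E$-function~\cite{fj}, because our only simple factor comes from a $_2F_1$. The obstruction will be a commutator in the unipotent part of the group. To handle nested formulas we use differential forms in the manner of Ax~\cite{ax} and of Blázquez-Sanz, Casale, Freitag and Nagloo~\cite{bcfn}.

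Section~\ref{sec-def} defines the special functions and the notion of closed form. Section~\ref{sec-res} contains the results and their proofs, and Section~\ref{sec-disc} discusses them.

\section{The Horn, Appell and Lauricella functions}\label{sec-def}

Let $(a)_n=\Gamma(a+n)/\Gamma(a)$ for any integer $n$. A double hypergeometric series has order two when the ratios of neighboring coefficients are quotients of polynomials of degree at most two. Two such series are~\cite{erdelyi}
\begin{align}
H_2(a,b,c,d;e;x,y)&=\sum_{j,n\ge0}\frac{(a)_{j-n}(b)_j(c)_n(d)_n}{(e)_j}\,\frac{x^jy^n}{j!\,n!},\label{H2}\\
F_4(a,b;c,c';x,y)&=\sum_{j,n\ge0}\frac{(a)_{j+n}(b)_{j+n}}{(c)_j(c')_n}\,\frac{x^jy^n}{j!\,n!}.
\end{align}
The first converges for $|x|<1$, $|y|(1+|x|)<1$, and the second for $|x|^{1/2}+|y|^{1/2}<1$. Elsewhere the symbols denote analytic continuations.

Lauricella's function is
\[
F_D=\sum_{n_1,\dots,n_r\ge0}\frac{(a)_{n_1+\dots+n_r}}{(c)_{n_1+\dots+n_r}}\prod_{j=1}^r\frac{(b_j)_{n_j}x_j^{n_j}}{n_j!},
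\]
and the case $r=2$ is Appell's $F_1$. The solutions of its differential system are Euler integrals of products of powers of linear functions~\cite{matsumoto}. If two arguments coincide, or one equals $0$ or $1$, the function reduces to fewer variables.

We use two classes of functions, always with arbitrary constant complex parameters.
\begin{itemize}
\item The class $\mathcal H$ consists of all solutions of the differential equations of the $_pF_q$, confluent or not, and all solutions of the Lauricella systems in any number of variables.
\item The class $\mathcal D$ contains, in addition, every \emph{D-finite} function of one variable, meaning every solution of a linear differential equation with polynomial coefficients.
\end{itemize}

A function $f(\beta)$ has a \emph{closed form} in one of these classes if, on some disc, there are holomorphic functions $z_1=f,z_2,\dots,z_n$ with
\begin{equation}\label{closed}
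E_a(\beta,z_1,\dots,z_n)=0\quad(a=1,\dots,n),\qquad \det(\partial E_a/\partial z_b)\not\equiv0
\end{equation}
along the solution. Here each $E_a$ is a complex polynomial in $\beta$, the $z_b$, and finitely many expressions $\varphi(z_{b_1},\dots,z_{b_r})$. Each $\varphi$ is a member of the class, or a partial derivative of one, evaluated at nonsingular points of its system. Closed forms in two independent variables are defined in the same way.

By adding unknowns to (\ref{closed}), one sees that closed forms are preserved by algebraic operations, composition, inversion and differentiation. Thus $\mathcal H$ yields the elementary functions, polylogarithms, Bessel and Meijer functions, and complete and incomplete elliptic integrals of all three kinds. It also yields the elliptic functions, by inversion, and the theta functions, by Jacobi's formula for the integral of the third kind~\cite{ww}.

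\section{Results and proofs}\label{sec-res}

Let $2\kappa_j=s_j/C$. For equal couplings, with $\kappa=\kappa_1=\kappa_2$, the known formula is~\cite{hucht,v2015}
\begin{equation}\label{iso}
\log Z=\log(2c_1)-\kappa^2\,{}_4F_3\!\left(1,1,\tfrac32,\tfrac32;2,2,2;16\kappa^2\right).
\end{equation}
For general couplings, the formula of~\cite{v2021} is
\begin{multline}\label{kdf}
\log Z=\tfrac12\log(4C)+\tfrac12\sum_{j=1}^2\log\frac{1+\sqrt{1-4\kappa_j^2}}2\\
-3\kappa_1^2\kappa_2^2\sum_{j,n\ge0}\frac{(2)_{j+n}(\frac52)_{j+n}(1)_j(1)_n}{(2)_j^2\,(2)_n^2}\,\frac{(4\kappa_1^2)^j(4\kappa_2^2)^n}{j!\,n!}.
\end{multline}
The last sum is a Kampé de Fériet series of order three. Our first result lowers the order to two.

\begin{theorem}\label{th1}
Let $x=2s_2/(C-s_1+s_2)$ and $y=(C-s_1+s_2)/(2s_1)$. At every temperature,
\begin{equation}\label{main}
\log Z=\tfrac12\log(2s_1)+\sqrt y\;H_2\!\left(-\tfrac12,\tfrac12,\tfrac12,\tfrac12;1;x,y\right),
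\end{equation}
where $H_2$ is continued along the real region $0\le x\le1$, $y\ge0$. If $J_1>J_2$, then also
\begin{equation}\label{appell}
\log Z=\tfrac12\log(2s_1)+\frac{C}{2s_1}\,\im F_4\!\left(\tfrac12,\tfrac12;\tfrac32,1;\frac{C^2}{s_1^2}+i0,\frac{s_2^2}{s_1^2}\right).
\end{equation}
\end{theorem}

\begin{proof}
Put $u=\cos^2(\theta/2)$. By (\ref{single}), $\sinh^2(\gamma/2)=y(1-xu)$, and $0<x\le1$ because $C\ge s_1+s_2$. We have
\[
\operatorname{arsinh}\sqrt X=\sum_n\frac{(-1)^n(\frac12)_n^2}{(\frac32)_n\,n!}X^{n+1/2},\qquad \langle u^j\rangle=\frac{(\frac12)_j}{j!}.
\]
For small $x$ and $y$, the binomial series therefore gives
\[
\big\langle\operatorname{arsinh}\sqrt{y(1-xu)}\big\rangle
=\sqrt y\sum_{j,n}\frac{(-1)^n(-\frac12-n)_j}{(\frac32)_n}\,\frac{(\frac12)_j(\frac12)_n^2}{(1)_j}\,\frac{x^jy^n}{j!\,n!}.
\]
The first fraction equals $(-\frac12)_{j-n}$, so the sum is the $H_2$ in (\ref{main}). The left side divided by $\sqrt y$ is analytic for $0\le x<1$, $y\ge0$, and continuous up to $x=1$. This proves (\ref{main}).

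Next let $0<v<1$ and $|w|<1-v$. Expand the arcsine and its powers, and use $(2n)!=4^n(\frac12)_n\,n!$ and $(2j+1)!=4^j(\frac32)_j\,j!$. The result is
\[
\langle\arcsin(w-v\cos\theta)\rangle=w\,F_4(\tfrac12,\tfrac12;\tfrac32,1;w^2,v^2).
\]
The left side is analytic for $\im w>0$, and $\arcsin(\cosh\gamma+i0)=\pi/2+i\gamma$. Taking $v=s_2/s_1$ and $w=C/s_1+i0$ in (\ref{single}) proves (\ref{appell}).
\end{proof}

The isotropic analog of (\ref{appell}) is a known $_3F_2$ formula for a Mahler measure~\cite{ko,rogers}. Related double series occur as periods of local $\mathbb P^1\times\mathbb P^1$ in mirror symmetry~\cite{akmv}.

Our main result decides, for every ratio of the couplings, whether a further reduction is possible.

\begin{theorem}\label{th2}
Fix $J_1\ge J_2>0$, and regard $\log Z$ as a function of $\beta$ near any noncritical temperature.
\begin{enumerate}
\item[(a)] It has a closed form in $\mathcal H$ if and only if $J_1=J_2$.
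\item[(b)] It has a closed form in $\mathcal D$ if and only if $J_1/J_2$ is rational.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
As a function of $K_1$ and $K_2$, $\log Z$ has no closed form in $\mathcal D$. The same holds, near noncritical physical values of their arguments, for the Kampé de Fériet function in (\ref{kdf}) and the Horn function in (\ref{main}).
\end{corollary}

The proof rests on seven lemmas. The first two concern the differential equations of the model. Let $\vartheta=k\partial_k$ and $\mu=m\partial_m$ in the coordinates $(k,m)$, and define
\[
g=\Big\langle\frac1P\Big\rangle,\quad h=\vartheta g,\quad
\Delta=\Big\langle\frac{s_1\cos\theta_1-s_2\cos\theta_2}{P}\Big\rangle,\quad
N=\langle\log P\rangle-\tfrac12\log k .
\]
By (\ref{double}), $\log Z$ has a closed form if and only if $N$ does.

\begin{lemma}\label{lem-sys}
In either phase, $g$ is a nonzero function of $k$ alone, and
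\begin{gather}
\vartheta g=h,\qquad (1-k^2)\,\vartheta h=k^2(g+2h),\label{leg}\\
d\Delta=2c_2\big[s_1g+(s_1-s_1^{-1})h\big]dK_1-2c_1\big[s_2g+(s_2-s_2^{-1})h\big]dK_2,\label{dD}\\
dN=g\Big(dC-\frac C2\frac{dk}k\Big)-\frac\Delta2\frac{dm}m.\label{dN}
\end{gather}
These equations form an integrable linear system for $(g,h,\Delta,N)$, with coefficients rational in $e^{2K_1}$ and $e^{2K_2}$.
\end{lemma}

\begin{proof}
Averaging over $\theta_2$ leaves a standard complete elliptic integral,
\[
g=\frac1\pi\int_{-1}^1\frac{dt}{\sqrt{(1-t^2)((C-s_1t)^2-s_2^2)}}=\frac{2}{\pi(1+k)}\,\mathsf K\Big(\frac{2\sqrt k}{1+k}\Big).
\]
By Landen's transformation, $g=\frac2\pi\mathsf K(k)$ for $k<1$ and $g=\frac2{\pi k}\mathsf K(1/k)$ for $k>1$. Both satisfy Legendre's equation (\ref{leg}). Differentiating under the average and using $\langle(s_1\cos\theta_1+s_2\cos\theta_2)/P\rangle=Cg-1$ gives (\ref{dN}).

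The form (\ref{dN}) is closed exactly when $\vartheta\Delta=(g+2h)\,\mu C$. We claim that also
\begin{equation}\label{muD}
\mu\Delta=g\,\vartheta C-(1-k^2)h/C .
\end{equation}
From $C^2=1+k(m+m^{-1})+k^2$ one obtains
\[
\mu^2C=\vartheta^2C-\frac{k^2}C=\frac{\vartheta C}2\Big(1+\frac{1-k^2}{C^2}\Big)=\frac{C^4-(1-k^2)^2}{4C^3}.
\]
Together with (\ref{leg}), this shows that $\vartheta$ sends both sides of (\ref{muD}) to $(g+2h)\,\mu^2C$. At fixed $m$, both sides tend to zero as $k\to0$ in one phase, and as $k\to\infty$ in the other. Hence (\ref{muD}) holds.

Since $s_1\partial_{s_1}=\vartheta+\mu$ and $s_2\partial_{s_2}=\vartheta-\mu$, the two formulas for $\Delta$ give (\ref{dD}). The compatibility checks used only (\ref{leg}), so the system is integrable.
\end{proof}

Until the proof of Theorem~\ref{th2} we assume $J_1>J_2$. We restrict to the line $K_j=\beta J_j$, and a prime means $d/d\beta$.

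\begin{lemma}\label{lem-split}
There are no functions $a,b$, meromorphic in the $\beta$-plane, such that $\Delta-ag-bh$ is constant for every solution of (\ref{leg}) and (\ref{dD}).
\end{lemma}

\begin{proof}
Write (\ref{dD}) as $\Delta'=\alpha_1g+\alpha_2h$, where
\[
\alpha_1=2J_1s_1c_2-2J_2s_2c_1,\qquad \alpha_2=2J_1c_2(s_1-s_1^{-1})-2J_2c_1(s_2-s_2^{-1}).
\]
Let $\nu=J_2/J_1<1$ and $\beta_0=i\pi/(2J_1)$. Consider the triangle with vertices $(0,0)$, $(i\pi,0)$ and $(i\pi,i\pi\nu)$ in the coordinates $(2K_1,2K_2)$. Its hypotenuse is the segment $[0,\beta_0]$. It misses the point $(i\pi/2,i\pi/2)$, so $|k|<1$ on it.

For $|k|<1$, Legendre's equation has the solutions $g_0=\frac2\pi\mathsf K(k)$ and $g_0\log k+\tilde g$, where $\tilde g$ is holomorphic in $k^2$ and vanishes at $0$. Put $h_0=\vartheta g_0=O(k^2)$. Suppose that $a$ and $b$ exist, and let $R=ag_0+bh_0$. The two solutions give
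\begin{align*}
R'&=\alpha_1g_0+\alpha_2h_0,\\
\big[a\tilde g+b(g_0+\vartheta\tilde g)\big]'&=-Rk'/k+\alpha_1\tilde g+\alpha_2(g_0+\vartheta\tilde g).
\end{align*}
By the first equation, $R$ is holomorphic near $[0,\beta_0]$. The left side of the second has no residues, so $Rk'/k$ and $\alpha_2$ have equal residues at the zeros of $k$. At $\beta=0$ this gives $2R(0)=0$. At $\beta_0$, where $s_1=0$, $c_1=-1$ and $s_2\neq0$, it gives $R(\beta_0)=c_2(\beta_0)=\cos\pi\nu$.

On the other hand, $R(\beta_0)-R(0)$ is the integral along the hypotenuse of the form (\ref{dD}) with $(g,h)=(g_0,h_0)$. This form is closed and holomorphic near the triangle, so we may integrate along the two legs instead. There it equals $dc_1$ and $dc_2$ respectively. The result is $-2+(\cos\pi\nu-1)\neq\cos\pi\nu$, a contradiction.
\end{proof}

We now attach a Lie algebra to a hypothetical closed form (\ref{closed}) with $z_1=N$. Each $\varphi$ in it comes from an integrable system $dY=AY$ with rational coefficients. We call these the \emph{given} systems. For each one, let $x=x(\beta)$ be its argument or tuple of arguments, and let $Y$ be a fundamental matrix evaluated at $x$. We add auxiliary systems for the following functions:
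\begin{itemize}
\item $e^{2K_1}$ and $e^{2K_2}$;
\item $\log x$, for each nonconstant argument $x$ of a given one-variable system;
\item the solutions of Lemma~\ref{lem-sys}, including Legendre's equation with argument $k$.
\end{itemize}
With $L=\log m$, a basis of solutions of the system of Lemma~\ref{lem-sys} is
\begin{equation}\label{basis}
(g_j,h_j,\Delta_j,N_j)\quad(j=1,2),\qquad(0,0,-2,L),\qquad(0,0,0,1).
\end{equation}
We take $j=1$ to be the physical solution, so that $N_1=N$.

Let $F$ be the field generated over $\CC$ by $\beta$, the $z_b$ and the entries of all the matrices $Y$. By (\ref{closed}) it is stable under $D=d/d\beta$, and its constants are $\CC$. Let $\fg$ be the complex Lie algebra of derivations of $F$ that annihilate $\beta$ and commute with $D$. Each system defines a matrix of Kähler differentials of $F/\CC$,
\[
\omega=Y^{-1}(dY-AY).
\]
The next lemma adapts the methods of~\cite{ax,bcfn}, and part (ii) is the idea behind Theorem~A of~\cite{bcfn}. For differential Galois groups we refer to~\cite{vdps}.

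\begin{lemma}\label{lem-lie}
(i) The algebra $\fg$ is finite dimensional. For each system, $\rho(\xi)=\omega(\xi)$ is a representation of $\fg$ by constant matrices. If $\rho(\xi)=0$ for every given system, then $\xi N=0$. For any collection of systems, the common kernel of their representations spans over $F$ all derivations that annihilate $\beta$ and their forms $\omega$.

(ii) Let $V$ be the Zariski closure of the curve traced by the argument of a system, or of a direct sum of systems. Let $G$ be the differential Galois group of its restriction to $V$. Then the identity component $G^\circ$ is the smallest algebraic group whose Lie algebra contains $\rho(\fg)$.
\end{lemma}

\begin{proof}
(i) A derivation that annihilates $\beta$ and the given forms obeys the chain rule on each $\varphi$. By the Jacobian condition in (\ref{closed}), it annihilates all the $z_b$, including $N$. If it also annihilates the auxiliary forms, it is zero. Hence $d\beta$ and the complex span $W$ of the entries of all the $\omega$ generate the differentials of $F$.

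We have $\omega(D)=0$, and $d\omega=-\omega\wedge\omega$ by integrability. So the Lie derivative along $D$ annihilates $W$. Apply it to a shortest $F$-linear relation in $W$ having one coefficient equal to $1$. This shows that all the coefficients are constant. Thus $d\beta$ and a complex basis of $W$ form an $F$-basis of the differentials.

For a derivation $\xi$ with $\xi\beta=0$, we have $\omega([D,\xi])=D(\omega(\xi))$. So $\xi\in\fg$ exactly when every $\omega(\xi)$ is constant, and $\fg$ is the dual of $W$. Finally, $d\omega=-\omega\wedge\omega$ gives $\rho([\xi,\xi'])=[\rho(\xi),\rho(\xi')]$. All of (i) follows.

(ii) Every algebraic subgroup of $GL_n$ is the stabilizer of a line in some representation~\cite{borel}. It therefore suffices to show that $\rho(\fg)$ and $G^\circ$ preserve the same lines $\Lambda$. Every derivation $\delta$ of $F$ satisfies
\[
\delta Y=A(\delta)Y+Y\omega(\delta),\qquad\omega(\delta)\in F\otimes\rho(\fg).
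\]
If $\rho(\fg)$ preserves $\Lambda$, the last term does not move the line $Y\Lambda$. That line is then unchanged by all derivations vanishing on $\CC(x)=\CC(V)$, so it is algebraic over $\CC(V)$. By the same identity it is horizontal on a finite cover of $V$. Hence $G^\circ$ preserves $\Lambda$. Conversely, if $G^\circ$ preserves $\Lambda$, then $Y\Lambda$ is algebraic and horizontal on $V$, and the identity forces $\omega(\delta)$ to preserve $\Lambda$.
\end{proof}

By (ii), $\rho(\fg)$ and $\operatorname{Lie}G$ have the same invariant subspaces and the same derived algebra~\cite[\S7]{borel}. They therefore have the same Levi subalgebras.

Fix a Levi decomposition $\fg=\fl\ltimes\fr$. Legendre's equation has Galois group $SL_2$, so its representation maps exactly one simple ideal $\fs$ of $\fl$ isomorphically onto $\mathfrak{sl}_2$. Let $\fm$ be the sum of the two-dimensional irreducible $\fs$-submodules of $\fg$. Then $\fm=[\fs,\fm]\subset[\fs,\fr]$.

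We call a given system \emph{active} if $\rho(\fs)\ne0$. An inactive system has $\rho(\fm)=0$. The next three lemmas describe the active ones. A hypergeometric equation is called Fuchsian if it is the equation of a $_{q+1}F_q$.

\begin{lemma}\label{lem-filt}
The solution space $U$ of a Fuchsian hypergeometric equation or of a Lauricella system has monodromy-invariant subspaces $U_1\subset U_2$ as follows.

(i) In the first case, $U_2/U_1$ is irreducible or zero, and the monodromy at $1$ is trivial on $U_1$ and $U/U_2$.

(ii) In the second case, $U_1$ and $U/U_2$ are direct sums of local systems of rank one, and $U_2/U_1$ is semisimple after restriction to any subvariety.
\end{lemma}

\begin{proof}
(i) The monodromy $M$ at $1$ satisfies $\operatorname{rank}(M-1)\le1$~\cite{bh}. Let $U_2$ be the smallest invariant subspace containing the image of $M-1$. Let $U_1$ be the largest invariant subspace of $U_2$ on which $M=1$. Any invariant subspace of $U_2$ either contains the image of $M-1$ or lies in $U_1$, which proves (i).

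(ii) For all parameters, $U$ is a relative twisted homology group $H_1(T,T_0)$ of the Euler integrand~\cite{matsumoto}. Here $T$ is the sphere minus the branch points and poles of the integrand, and $T_0$ consists of the remaining marked points. Take $U_2=H_1(T)$, and let $U_1$ be spanned by small circles about the unbranched poles. Each circle, and each point of $T_0$, contributes a local system of rank at most one. Since $U/U_2\subset H_0(T_0)$, the claim about $U_1$ and $U/U_2$ follows.

The quotient $U_2/U_1$ is the twisted homology of the sphere minus only the branch points. If it is nonzero, then up to a twist of rank one it is pulled back from a Lauricella system with no integer exponents. Such a system is irreducible~\cite{ms}. By Mochizuki's theorem~\cite[Theorem 7.1]{mochizuki}, the pullback of a semisimple local system under a morphism of irreducible quasi-projective varieties is semisimple.
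\end{proof}

\begin{lemma}\label{lem-diag}
Let $\ell\in\fr$ commute with $\fs$. For a Lauricella system, $\ad\rho(\ell)$ is diagonalizable on $\rho(\fm)$. The same holds for a Fuchsian hypergeometric equation with argument $x$, provided that $\ell x=\ell(\log x)=0$.
\end{lemma}

\begin{proof}
These systems have regular singularities, so their monodromy is Zariski dense in their Galois group. By Lemmas~\ref{lem-lie} and~\ref{lem-filt}, $\fg$ preserves $U_1$ and $U_2$ and acts semisimply on $U_2/U_1$. The radical $\fr$ acts by scalars on each irreducible summand of $U_2/U_1$. So on this quotient $\ell$ is diagonalizable and $\fm$ acts as zero.

On $U_1$ and $U/U_2$, the algebra $\fs$ acts as zero, and hence so does $\fm$. Moreover $\ell$ is diagonalizable there. For Lauricella systems this is clear. In the hypergeometric case these two pieces are regular singular systems on $\CC^*$. Up to a rational gauge, their fundamental matrices are $x^{R_s}\exp(R_n\log x)$, with $R_s$ diagonal, $R_n$ nilpotent and $[R_s,R_n]=0$. Since $\ell(\log x)=0$, the action of $\ell$ is diagonal.

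Write $U=U^0\oplus U^+$, where $U^0$ is the space of $\fs$-invariants and $U^+$ is the sum of the nontrivial irreducible $\fs$-submodules. Then $U^+$ lies in $U_2$ and embeds in $U_2/U_1$, so $\ell$ is diagonalizable on it. An element of $\fm$ maps $U_2$ into $U_1\subset U^0$, and maps $U^0$ into $U^+$. It therefore annihilates $U^0\cap U_2$. This gives an $\ell$-equivariant embedding
\[
\rho(\fm)\subset\operatorname{Hom}(U^+,U_1)\oplus\operatorname{Hom}(U/U_2,U^+),
\]
and $\ell$ is diagonalizable on the right side.
\end{proof}

Call a value of $k$ \emph{special} if $k\in\{0,\pm1\}$, or if the modular invariant
\[
j=\frac{256\,(1-k^2+k^4)^3}{k^4(1-k^2)^2}
\]
is an algebraic integer.

\begin{lemma}\label{lem-active}
The argument $x$ of an active one-variable system is algebraic over $\CC(k)$. If the system is hypergeometric, then it is Fuchsian, and all branch points, zeros and poles of $x(k)$ at finite $k$ are special.
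\end{lemma}

\begin{proof}
By Lemma~\ref{lem-lie}(ii), $x$ is not constant. Let $G$ be the Galois group of the system, and apply Lemma~\ref{lem-lie}(ii) to its direct sum with Legendre's equation. If $k$ and $x$ were algebraically independent, the group of the sum would be $SL_2\times G$. Every Levi subalgebra contains the ideal $\mathfrak{sl}_2\times0$, which would have to be the image of $\fs$. The system would then be inactive. So $(k,x)$ lies on an algebraic curve $V$.

The same lemma now identifies $\fs$ with a simple ideal in the reductive quotient of $\operatorname{Lie}G$. Conjugation on this ideal defines a system of rank three on a finite cover of the $x$-line, unramified away from the singular points. On a finite cover of $V$, it is isomorphic to the adjoint system of Legendre's equation, because both come from the adjoint action on $\fs$. In particular it has regular singularities.

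A confluent equation is singular only at $0$ and $\infty$. The system of rank three would then be regular singular on $\CC^*$ and have an abelian Galois group, which is impossible. We may therefore assume that the equation is Fuchsian, and we proceed in three steps.

\emph{Step 1: reduction to three singular points.} In Lemma~\ref{lem-filt}(i), the groups acting on $U_1$ and $U/U_2$ are abelian, so $\fs$ acts nontrivially on $U_2/U_1$. Decompose $U_2/U_1$ into the largest possible number $d\ge1$ of blocks permuted by the monodromy. The blocks have dimension at least two, since $\fs$ acts nontrivially. As $M-1$ has rank one, $M$ preserves every block and acts nontrivially on just one. The permutation action thus factors through $\pi_1(\CC^*)$.

On the cover $x=y^d$, each block is an irreducible local system, and it is primitive because $d$ is maximal. Its only singular points are $0$, $\infty$ and one root of unity, where the monodromy is a pseudoreflection. Choose a block, of rank $n$ say, on which $\fs$ acts nontrivially.

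By Beukers and Heckman~\cite[Theorem 6.5]{bh}, such a primitive group with infinite projective image has Zariski closure $SL_n$, $Sp_n$ or $O_n$ up to scalars. In the last case the pseudoreflection is an orthogonal reflection. A simple ideal $\mathfrak{sl}_2$ occurs only for $SL_2=Sp_2$, $O_3$ and $O_4$.

In the first two cases, let $X$ be the $y$-sphere minus its three singular points. For $O_4$, the reflection exchanges the two simple ideals, and so does exactly one of the monodromies at $0$ and $\infty$. The corresponding double cover has genus zero and three points above $\{0,\infty\}$. The monodromy above the root of unity becomes trivial. Let $X$ be this double cover minus those three points.

In every case $X$ is a sphere with three punctures, and $x$ has zeros and poles only at the punctures. The system of rank three is given by a homomorphism $r:\pi_1(X)\to\operatorname{Aut}\fs=PGL_2(\CC)$.

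\emph{Step 2: descent of the period ratio.} Let $\tau$, with $\im\tau>0$, be the ratio of periods of Legendre's equation. Choose a finite unramified Galois cover $V'$ of a Zariski open set $X^\circ\subset X$ such that $k$ is a regular function on $V'$ avoiding $0,\pm1$, and $r$ restricts to the monodromy of $\tau$. The group $r(\pi_1V')$ has finite index in $PSL_2(\mathbb Z)$ and is normal in $r(\pi_1X^\circ)$. The latter group therefore permutes its parabolic fixed points, and so lies in $PGL_2(\mathbb Q)$.

For $\sigma\in\pi_1X^\circ$, the function $\tau_\sigma=r(\sigma)^{-1}\circ\tau\circ\sigma$ has the same monodromy on $V'$ as $\tau$. Its values lie in the upper or the lower half-plane. Hence
\[
\log\frac{|\tau-\tau_\sigma|^2}{\im\tau\;|\im\tau_\sigma|}
\]
is single valued and subharmonic on $V'$. Near a puncture of $V'$, either both functions are holomorphic, or after a common real Möbius map both have the form $c\log z+O(1)$ with the same $c$. The displayed function is thus bounded above, hence constant. Since $-\log\im\tau$ is strictly subharmonic where $d\tau\neq0$, the constant is $-\infty$.

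So $\tau_\sigma=\tau$, and $\tau$ is a multivalued function on $X^\circ$ with monodromy $r$. Its singularities on $X\setminus X^\circ$ are removable.

\emph{Step 3: ramification.} The local monodromy at each puncture of $X$ is nontrivial, since otherwise $r$ would have cyclic image. So at a puncture, either $k$ tends to $0$, $\pm1$ or $\infty$, or $\tau$ tends to an imaginary quadratic fixed point of an element of $PGL_2(\mathbb Q)$. In the second case $j$ is an algebraic integer, by the theory of complex multiplication~\cite{silverman}. Thus the punctures correspond to special or infinite values of $k$.

Pull back the hyperbolic metric by $\tau$. It has cone angles $2\pi a_1,2\pi a_2,2\pi a_3\ge0$ at the punctures. If $d\tau$ has $n_0$ zeros on $X$, counted with multiplicity, the Gauss--Bonnet formula gives the area
\[
2\pi(1-a_1-a_2-a_3-n_0).
\]
The area is positive, so $n_0=0$. At a nonspecial value of $k$, the function $\tau$ is therefore a local coordinate both on $X$ and on the $k$-line. Every branch of $x(k)$ is holomorphic and nonzero there.
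\end{proof}

The last lemma separates $L$ from functions of the modulus $k$.

\begin{lemma}\label{lem-loop}
Let $S\subset\CC$ be a finite set containing $0$. If $J_1/J_2$ is rational, assume that $S$ consists of special values. Then there is a closed path $\Gamma$ in the $\beta$-plane such that $k(\Gamma)$ is a contractible loop in $\CC\setminus S$, while $m$ has nonzero winding number along $\Gamma$.
\end{lemma}

\begin{proof}
If $J_1/J_2$ is irrational, there are distinct zeros of $s_1$ and $s_2$ arbitrarily close together on the imaginary axis. Let $\Gamma$ be a small figure eight that winds positively about the first and negatively about the second. Then $k(\Gamma)$ lies in a small punctured disc that misses $S$, and has winding number zero. The winding number of $m$ is two.

Now let $J_1=pJ$ and $J_2=qJ$ with integers $p>q\ge1$, and put $t=e^{2\beta J}$. Then
\[
4k=t^{p+q}+t^{-p-q}-t^{p-q}-t^{q-p}.
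\]
Let $T=\{t\in\CC^*:k(t)\notin S\}$, and let $\mathcal K$ be the kernel of $\pi_1(T)\to\pi_1(\CC\setminus S)$. Loops on which $t$ has winding number zero lift to closed paths in the $\beta$-plane. So if the lemma fails, there is a constant $c$ such that
\[
\eta=\frac{dm}m-c\,\frac{dt}t
\]
has zero periods on $\mathcal K$.

The image of $\pi_1(T)$ has finite index. Let $T'\to\CC\setminus S$ be the corresponding unramified cover, and let $\phi:T\to T'$ be the lift of $k$. Then $T'$ is a punctured sphere with $\pi_1(T')=\pi_1(T)/\mathcal K$. Hence some rational form $\eta_1$ on $T'$, with at most simple poles at the punctures, has the same periods as $\eta$. The form $\eta-\phi^*\eta_1$ has at most simple poles and no periods, so it is zero. It follows that $\eta$ vanishes at every critical point of $k$ in $T$.

The critical points of $k$ are the roots of
\[
(p+q)(t^{2p+2q}-1)=(p-q)(t^{2p}-t^{2q}).
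\]
Since $p+q$ does not divide $p-q$, there is a prime $l$ with $|p+q|_l<|p-q|_l$. Extend this absolute value to the algebraic numbers. The monic form of the equation has a coefficient that is not $l$-integral, so some root $t_*$ has $|t_*|_l>1$. At this root $|k|_l\ge|4k|_l=|t_*|_l^{p+q}>1$, and hence $|j|_l=|4k|_l^4>1$. The value $k(t_*)=k(1/t_*)$ is therefore not special. Both $t_*$ and $1/t_*$ are critical points in $T$.

At a critical point, $dm/m=2\,ds_1/s_1$. The vanishing of $\eta$ there means that
\[
2p\,\frac{t^p+t^{-p}}{t^p-t^{-p}}=c.
\]
The left side changes sign under $t\mapsto1/t$. So $c=0$ and $t_*^{2p}=-1$, which contradicts $|t_*|_l>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The ``if'' part of (a) is (\ref{iso}). If $J_1/J_2$ is rational, Lemma~\ref{lem-sys} shows that $N$ is D-finite in $t=e^{2\beta J}$, which is the ``if'' part of (b).

For the converses, let $J_1>J_2$. Suppose that $N$ has a closed form, in $\mathcal H$ if the ratio is rational and in $\mathcal D$ if it is irrational. We construct an element of $\fg$ that contradicts Lemma~\ref{lem-lie}(i).

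Let $B=\CC(\beta,e^{2K_1},e^{2K_2})$. The representations attached to $e^{2K_j}$ are characters, so $\fs$ annihilates $B$. Let $\fn\subset\fg$ be the ideal of elements that annihilate $B(g_1,h_1,g_2,h_2)$. An element $\xi\in\fn$ maps each solution in (\ref{basis}) to a solution with $g=h=0$. Thus
\begin{equation}\label{action}
\xi\Delta_j=a_j(\xi),\qquad \xi L=\lambda(\xi),\qquad \xi N_j=-\tfrac12a_j(\xi)L+b_j(\xi),
\end{equation}
with constants $a_j(\xi)$, $b_j(\xi)$ and $\lambda(\xi)$. The map $(a_1,a_2):\fn\to\CC^2$ is a homomorphism of $\fs$-modules into the standard module. The form $\lambda$ is the restriction of the character $\xi\mapsto\xi L-\xi m/m$ of $\fg$, so it vanishes on $[\fg,\fg]\cap\fn$.

\emph{An element that shifts $\Delta$.} Suppose that $a_1=a_2=0$ on $\fn$. By Lemma~\ref{lem-lie}(i), $\Delta_1$ and $\Delta_2$ are then algebraic over $B(g_1,h_1,g_2,h_2)$. The Galois group over $B$ of (\ref{leg}) and (\ref{dD}) maps onto that of (\ref{leg}). The latter is $SL_2$, because $\fs$ annihilates $B$. The kernel is a finite group of translations of $(\Delta_1,\Delta_2)$, so it is trivial.

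By complete reducibility, the constant solution $(0,0,1)$ spans a line with an invariant complement. On this complement $\Delta=ag+bh$ with $a,b\in B$, contrary to Lemma~\ref{lem-split}. Hence $(a_1,a_2)$ is surjective, and we can choose
\[
v\in\fm\cap\fn\quad\text{with}\quad a_1(v)\ne0 .
\]

\emph{An element that shifts $L$.} By Lemma~\ref{lem-active}, the arguments $x$ of the active one-variable systems are algebraic functions of $k$. Define a field $E$ as follows. In the irrational case, it is generated by these arguments and the entries of the corresponding matrices $Y$. In the rational case, it is generated by these arguments and their logarithms.

In both cases the generators are functions of $k$ that continue analytically outside a finite set $S$ as in Lemma~\ref{lem-loop}. Continuation along $\Gamma$ fixes $B$ and $E$, and adds a nonzero constant to $L$. Therefore $L$ is transcendental over the compositum $BE$.

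Let $\mathfrak a\subset\fg$ be the ideal annihilating $BE$. By Lemma~\ref{lem-lie}(i) it spans all derivations of $F$ over $BE$. So the character $\xi\mapsto\xi L$ is nonzero on $\mathfrak a$. As $\mathfrak a$ is a completely reducible $\fl$-module, there is an $\fl$-invariant element
\[
\ell\in\mathfrak a\quad\text{with}\quad\ell L=1 .
\]
Being $\fl$-invariant, $\ell$ lies in $\fr$. Its Legendre image lies in $\mathfrak{sl}_2$ and commutes with $\mathfrak{sl}_2$, so $\ell\in\fn$. Also $a_1(\ell)=a_2(\ell)=0$, since the standard module has no invariants.

\emph{The contradiction.} For every given system, $\ad\rho(\ell)$ is diagonalizable on $\rho(\fm)$. There are four cases:
\begin{itemize}
\item an inactive system has $\rho(\fm)=0$;
\item a Lauricella system is covered by Lemma~\ref{lem-diag};
\item in the rational case, an active one-variable system is covered by Lemmas~\ref{lem-active} and~\ref{lem-diag};
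\item in the irrational case, an active one-variable system has $\rho(\ell)=0$.
\end{itemize}
So there is a nonzero polynomial $Q$ without repeated roots such that $\xi=Q(\ad\ell)v$ satisfies $\rho(\xi)=0$ for all given systems. By Lemma~\ref{lem-lie}(i), $\xi N=0$.

On the other hand, (\ref{action}) gives
\[
vN=-\tfrac12a_1(v)L+b_1(v),\qquad[\ell,v]N=-\tfrac12a_1(v),
\]
and $\big((\ad\ell)^nv\big)N=0$ for $n\ge2$. Hence
\[
\xi N=Q(0)\big(b_1(v)-\tfrac12a_1(v)L\big)-\tfrac12Q'(0)\,a_1(v).
\]
Since $L$ is not constant and $a_1(v)\ne0$, this vanishes only if $Q(0)=Q'(0)=0$. But $Q$ has no repeated root. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that there is a closed form in two variables. Restrict it to a ray of irrational slope through a point where its Jacobian is nonzero. This contradicts Theorem~\ref{th2}(b). By (\ref{kdf}) and (\ref{main}), a closed form for either double hypergeometric function would give one for $\log Z$.
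\end{proof}

\section{Discussion and conclusion}\label{sec-disc}

The proof explains why the internal energy is simpler than the free energy. The former involves only $g$ and $\Delta$, which are complete elliptic integrals. The latter involves the integral of $\Delta\,d\log m$ in (\ref{dN}). Because of this term, the symmetries that shift $\Delta$ and $\log m$ fail to commute, and $\ad\ell$ has a Jordan block. Lemmas~\ref{lem-diag} to~\ref{lem-loop} show that the functions in $\mathcal H$ cannot supply that block. For equal couplings, $m=1$ and $\Delta=0$, so the obstruction disappears.

Two limitations should be kept in mind. First, the series (\ref{H2}) converges in only part of the physical region, and elsewhere (\ref{main}) requires continuation. The series (\ref{kdf}) converges at all temperatures, so it remains useful for expansions. Second, Theorem~\ref{th2} concerns functions of temperature and says nothing against simpler values at particular temperatures. At criticality, for example, $x=1$ and $y=s_2/s_1$, and Gauss's summation turns (\ref{main}) into
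\[
\log Z=\tfrac12\log(2s_1)+\frac{2\sqrt y}\pi\,{}_3F_2\!\left(\tfrac12,\tfrac12,1;\tfrac32,\tfrac32;-y\right).
\]
For equal couplings the $_3F_2$ is Catalan's constant, and we recover Onsager's critical value.

Finally, the triangular and honeycomb lattices have hypergeometric formulas when all three couplings agree~\cite{v2024}. We have not determined whether other coupling ratios on those lattices admit closed forms in $\mathcal H$. Lemmas~\ref{lem-lie} to~\ref{lem-active} depend on the model only through Legendre's equation, so the main task would be to find analogs of Lemmas~\ref{lem-sys}, \ref{lem-split} and~\ref{lem-loop}.

\end{document}
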